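\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}

\begin{document}
\title{Optimal coordinates on manifolds with boundary\\ and of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
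We study how regular the metric tensor can be made, by any choice of
coordinates, if $k$ derivatives of the curvature and $k+1$ derivatives of the
second fundamental form are bounded. In general exactly $k+1$ derivatives of
the metric can be bounded, and the optimal growth of the $L^p$-norm of the next
one is linear in $p$. On surfaces, the optimal modulus of continuity of the
derivatives of order $k+1$ is $t\log(1/t)/\log\log(1/t)$. No better modulus is
possible in any higher dimension.

As a consequence, two-sided curvature bounds do not yield coordinates in which
the metric is $C^{1,1}$. This answers a question of Kapovitch and Lytchak.
\end{abstract}

\section{Introduction}

Bounded geometry can be expressed through the curvature or through the metric
tensor in suitable charts. If derivatives of all orders are bounded, the two
descriptions agree. This is proved by Eichhorn \cite{Eichhorn} for empty
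boundary and by Schick \cite{Schick} in general. At finite order, the main
theorem of \cite{Schick} has a gap of two derivatives: $k$ derivatives of the
curvature and of the second fundamental form control $k$ derivatives of the
metric in normal coordinates, whereas the converse starts from $k+2$
derivatives of the metric.

Harmonic coordinates close most of this gap \cite{DK,JK,Nikolaev}. For $k=0$
they put the second derivatives of the metric into bmo in the interior
\cite[Proposition III.10.2]{TaylorTools}. Anderson, Katsuda, Kurylev, Lassas and
Taylor \cite{AKKLT} reach the Zygmund class $C^2_*$ up to the boundary, using
only Ricci curvature and mean curvature. The first derivatives of the metric
then have the modulus of continuity $t\log(1/t)$. An example of Peters
\cite{Peters} shows that they need not be Lipschitz in harmonic coordinates.
Kapovitch and Lytchak \cite[Section 1.3]{KL} point out that this does not rule
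out other coordinates, and ask whether a $C^{1,1}$ metric can always be achieved.

We show that the gap cannot be closed, for any $k$ and in any dimension
$m\ge2$, and we measure what is left of it. In the $L^p$-scale we find the exact
order in all dimensions. For surfaces we also find the exact modulus of
continuity. It is better than $t\log(1/t)$ by the factor $\log\log(1/t)$. For
$m\ge3$ our upper and lower bounds for the modulus differ by this factor, and the
exact order remains open.

The obstruction is related to Ornstein's non-inequality \cite{Ornstein} and to
the theorem of Preiss \cite{Preiss} and McMullen \cite{McMullen} that a bounded
function need not be the divergence of a Lipschitz field. Our examples combine
two known approaches to such statements. One is laminates \cite{CFM}, which give
linear growth in $p$ for first order operators in \cite{Cassese}. The other is
Riesz products, which give the lower bound $(\log N)^{1/2}$ for Ornstein's
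problem in degree $N$ in \cite{KW}. For the upper bound we solve an
underdetermined linear equation by a nonlinear construction, scale by scale.
This general idea appears, with a different mechanism, in Bourgain and Brezis
\cite{BB}.

The last section treats changes of coordinates, the question of Kapovitch and
Lytchak, and the divergence equation in the plane.

\section{Curvature bounds versus bounds in the best coordinates}

\begin{definition}
Let $(M^m,g)$, $m\ge2$, be a smooth Riemannian manifold with possibly empty
boundary. We write $R$ for its curvature tensor, $l$ for the second fundamental
form of $\partial M$, and $\nabla$, $\bar\nabla$ for the Levi-Civita connections
of $M$, $\partial M$. In coordinates, $D^j$ is the array of all partial
derivatives of order $j$, and $\Sym$ is symmetrization. Let $B_\rho$ be the
Euclidean ball of radius $\rho$ about $0$ and $H:=\{x\in\reals^m\mid x_m\ge0\}$.
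Set
\[
 \lambda(t):=\frac{\log(1/t)}{\log\log(1/t)},\qquad 0<t\le 1/16 .
\]
Moduli of continuity are considered in this range of $t$.
\end{definition}

\begin{definition}\label{bounded}
Let $k\ge0$. Following \cite{Schick}, we always assume that for some $r_0>0$:
\begin{itemize}
\item[(N)] the normal exponential map embeds $\partial M\times[0,r_0)$ into $M$;
\item[(IC)] the injectivity radius of $\partial M$ is at least $r_0$;
\item[(I)] if $\rho\le r_0$ and $d(o,\partial M)>\rho$, then $\exp_o$ embeds the
ball of radius $\rho$.
\end{itemize}
We consider two curvature conditions:
\begin{itemize}
\item[$(B_k)$] $\abs{\nabla^iR}\le C_0$ and $\abs{\bar\nabla^il}\le C_0$ for
$0\le i\le k$;
\item[$(B_k^+)$] $(B_k)$ holds, and $\abs{\bar\nabla^{k+1}l}\le C_0$.
\end{itemize}
A positive constant is \emph{controlled} if it depends only on $m,k,r_0,C_0$.
\end{definition}

\begin{definition}
A \emph{$k$-uniform atlas} $\cA$ with radius $\rho$ and bound $Q$ assigns to each
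$o\in M$ a point $z_o\in H$ and a $C^2$-diffeomorphism $\kappa_o$ of
$(z_o+B_\rho)\cap H$ onto an open subset of $M$, with $\kappa_o(z_o)=o$. We
require that in these charts the metric is $C^{k+1}$, with
\[
 Q^{-1}\le(g_{ij})\le Q,\qquad \abs{D^jg}\le Q\quad\text{for }1\le j\le k+1 .
\]
Its further regularity is measured by
\[
 N_p(\cA):=\sup_o\norm{D^{k+2}g}_{L^p},\qquad
 \sigma_\cA(t):=\sup_o\sup_{\abs{z-z'}\le t}\abs{D^{k+1}g(z)-D^{k+1}g(z')} .
\]
Here $N_p(\cA)=\infty$ if some weak derivative is not in $L^p$.
\end{definition}

Our main result is:

\begin{theorem}\label{main}
Let $m\ge2$ and $k\ge0$. In {\rm(a1)--(a3)} the charts are smooth, and the
radius, the bound and $C$ are controlled.
\begin{itemize}
\item[(a1)] If $(B_k)$ holds, then $M$ has a $k$-uniform atlas.
\item[(a2)] If $(B_k^+)$ holds, then $M$ has a $k$-uniform atlas with
\[
 N_p(\cA)\le Cp\quad(2\le p<\infty),\qquad \sigma_\cA(t)\le Ct\log(1/t).
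\]
\item[(a3)] If $(B_k^+)$ holds and $m=2$, then $M$ has a $k$-uniform atlas with
\[
 \sigma_\cA(t)\le Ct\,\frac{\log(1/t)}{\log\log(1/t)} .
\]
\item[(b)] There is a manifold $M^m$ satisfying $(B_k^+)$, with empty or with
non-empty boundary as desired, such that for every $k$-uniform atlas $\cA$ of
$M$ there is $c>0$ with
\[
 N_p(\cA)\ge cp,\qquad
 \sigma_\cA(t)\ge ct\,\frac{\log(1/t)}{\log\log(1/t)}
\]
for all large $p$ and all small $t$.
\item[(c)] If $M$ has a $k$-uniform atlas in which $D^{k+2}g$ is uniformly
bounded, then $(B_k^+)$ holds for some $C_0$. The converse is false for all $m$
and $k$.
\end{itemize}
\end{theorem}

The first half of (c) follows from the coordinate formulas for $R$ and $l$, and
the second half from (b). Part (a1) gains one derivative over \cite{Schick} under
the same hypotheses. For (a2) and (a3) some condition beyond $(B_k)$ is needed,
since $\sigma_\cA(t)\to0$ forces $\bar\nabla^kl$ to be uniformly continuous.

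Parts (a1) and (a2) are variants of the results on harmonic coordinates quoted
above. We include a proof because we need uniform constants at the boundary,
and because (a3) uses the same construction. The essentially new parts are (a3)
and (b).

There are four steps. The first provides a potential for symmetric tensor
fields, and the second uses it to construct charts. In the third we find a better
potential in the plane. The fourth contains the examples.

\medskip
\noindent\textbf{Step 1: A potential for symmetric tensor fields.}

For a field $S$ of symmetric $r$-tensors on $\reals^m$, $r\ge1$, set
\[
 \curl S:=DS-\Sym DS .
\]
Then $\curl D^rv=0$ for every function $v$. Let $K$ be the standard fundamental
solution of $\Delta^r$. If $S$ is supported in $B_1$, define
\[
 \cG S:=K*\Div^rS,\qquad \cP S:=S-D^r\cG S .
\]
Fix $q:=2m$, so that $W^{1,q}\subset C^{1/2}$. By the Calder\'on--Zygmund and
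Schauder estimates, $\cG$ is bounded from $W^{j,q}$ to $W^{r+j,q}(B_1)$ and from
$C^{1/2}$ to $C^{r,1/2}(B_1)$. Fix a real even function
$\hat\phi\in C_c^\infty$ equal to $1$ near $0$, and let $\phi_\nu$ have Fourier
transform $\hat\phi(\xi/\nu)$.

\begin{lemma}\label{potential}
There is $C=C(m,r)$ such that for smooth $S$ supported in $B_1$, for
$2\le p<\infty$ and for $\nu\ge1$
\begin{gather*}
 \norm{D\cP S}_{L^p}\le Cp\norm{\curl S}_{L^p},\qquad
 \norm{D\cP S}_\infty\le C\norm{\curl S}_{C^{1/2}},\\
 \nu\norm{\cP S-\phi_\nu*\cP S}_\infty+\norm{\phi_1*\cP S}_{C^2}
 \le C\norm{\curl S}_\infty .
\end{gather*}
\end{lemma}

\begin{proof}
Let $\xi\ne0$ and let $T$ be a symmetric $r$-tensor. If $\xi\otimes T$ is
symmetric, its contraction with any vector orthogonal to $\xi$ vanishes in every
slot. So the kernel of the symbol of $\curl$ is spanned by $\xi^{\otimes r}$. The
symbol of $D^r\cG$ is the orthogonal projection onto this line. Hence
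$\widehat{\cP S}=\mathfrak m\,\widehat{\curl S}$, where $\mathfrak m(\xi)$ is the
pseudo-inverse of the symbol of $\curl$. It is smooth away from $0$ and
homogeneous of degree $-1$.

The first two inequalities are now the usual estimates for smooth multipliers of
degree $0$; compare \cite{Stein}. Next, $(\phi_{2\nu}-\phi_\nu)*\cP S$ is the
convolution of $\curl S$ with a kernel of $L^1$-norm $C/\nu$, and we sum over
$\nu,2\nu,4\nu,\dots$. Finally, $\mathfrak m\hat\phi$ is integrable with compact
support and $\abs{\widehat{\curl S}}\le C\norm{\curl S}_\infty$, which bounds
$\phi_1*\cP S$.
\end{proof}

\medskip
\noindent\textbf{Step 2: Proof of Theorem \ref{main}(a1) and (a2).}

It suffices to construct a chart centered at $o$ in two cases. In the
\emph{boundary case}, $o\in\partial M$ and $\Omega_\rho:=B_\rho\cap H$.
Restrictions of these charts serve all points within a controlled distance of
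$\partial M$. The remaining points form the \emph{interior case}, where
$\Omega_\rho:=B_\rho$. We may multiply $g$ by a controlled constant, since this
can be undone at the end by dilating the coordinates. Throughout, $\eps$ is a
sufficiently small controlled number.

We say that a smooth chart on $\Omega_\rho$, centered at $o$, has \emph{level}
$r\ge2$ if $\rho$ is controlled and there are controlled bounds for $(g^{ij})$,
$\norm{Dg}_\infty$ and $\norm{g}_{W^{r-1,q}}$. Since $q>m$, a linear map
preserving $H$ and a controlled rescaling turn it into a chart on $\Omega_2$ with
\begin{equation}\label{normalized}
 \norm{g-\delta}_{W^{r-1,q}}+\norm{Dg}_\infty
 +\sum_{i\le k}\norm{\nabla^iR}_\infty\le\eps .
\end{equation}
We then call it \emph{normalized}. In this case $g-\delta=O(\eps)$ in
$C^{r-2,1/2}$.

\begin{lemma}\label{start}
If $(B_0)$ holds, there is a chart of level $2$.
\end{lemma}

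\begin{proof}
We adapt the almost linear functions of Jost and Karcher \cite{JK}. Rescale so
that $\abs R,\abs l\le\eps$ and so that Gaussian, respectively normal collar,
coordinates $x$ exist on $\Omega_{20}$. Let $\theta^1,\dots,\theta^m$ be the
synchronous orthonormal coframe of \cite[Steps 2 and 4]{Schick}. The differential
equations given there for its coefficients and connection forms have right hand
sides $O(\eps)$, and their initial values are Euclidean up to $O(\eps)$.
Integration gives
\[
 \theta^i=dx_i+O(\eps),\qquad\nabla\theta^i=O(\eps).
\]
In the boundary case $\theta^m=dx_m$.

Let $c$ be one of the points $c_0:=5e_m$ and $c_a:=5e_m-e_a$, $1\le a\le m$.
Identify tangent spaces with $\reals^m$ through $\theta$. Parallel transport along
curves of bounded length is then $1+O(\eps)$. By the Jacobi equation,
$D\exp_c=1+O(\eps)$ at all $v$ with $\abs v\le8$ where it is defined.

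For $x\in\Omega_1$ we lift the segment $c+s(x-c)$, $0\le s\le1$, through
$\exp_c$, starting at $0$. The lift is $v(s)=s(x-c+O(\eps))$. Thus $x_m$ strictly
decreases along the geodesic with initial vector $v(s)$, $s>0$, and this geodesic
cannot meet $\partial M$ before its endpoint. So the lift exists up to $s=1$. We
obtain a smooth map $v_c$ on $\Omega_1$ with $\exp_cv_c(x)=x$.

Put $f_c:=\abs{v_c}^2/2$. The Gauss lemma gives $\grad f_c=x-c+O(\eps)$, and the
Jacobi equation gives $\nabla^2f_c=g+O(\eps)$. Hence $y^a:=f_{c_a}-f_{c_0}$
satisfies $dy^a=dx_a+O(\eps)$ and $\nabla^2y^a=O(\eps)$. In the boundary case
replace $y^m$ by $x_m$, which has the same properties. Then $y-y(0)$ is a
coordinate system of controlled size with bounded Christoffel symbols.
\end{proof}

The next lemma turns good functions into a chart adapted to the boundary.

\begin{lemma}\label{flatten}
Assume $(B_k)$ and $2\le r\le k+2$. In a normalized chart of level $r$, let
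$y=(y^1,\dots,y^m)$ be smooth on $\Omega_{1/2}$, with $\norm{y-x}_{C^1}\le C\eps$
and $\abs{\nabla^jy}\le C$ for $1\le j\le r$. Then there is a smooth chart of
controlled radius, centered at $o$, whose metric tensor $G$ is close to $\delta$
and has a controlled $C^{r-1}$-norm. If also $\abs{\bar\nabla^{r-1}l}\le C$,
then:
\begin{enumerate}
\item $\norm{D^rG}_{L^p}\le C'(1+\norm{\nabla^{r+1}y}_{L^p(\Omega_{1/2})})$ for
$p\ge2$, with $C'$ independent of $p$;
\item if the components of $\nabla^ry$ have modulus of continuity $Ct\lambda(t)$,
then $D^{r-1}G$ has modulus $C't\lambda(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $y(0)=0$. Let $\tilde g$ be the metric in the coordinates $y$. Then
\[
 \tilde g^{ab}=g(dy^a,dy^b),\qquad
 \partial/\partial y^a=\sum_b\tilde g_{ab}\grad y^b .
\]
By induction, for $j\ge1$ the array $D^j\tilde g$ is a smooth function of $g$ and
the components of $\nabla y,\dots,\nabla^{j+1}y$, and it is affine in the last of
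these. The components of $\nabla^jy$ are Lipschitz for $j<r$. So $\tilde g$ has
all the properties claimed for $G$. This settles the interior case.

In the boundary case, the image of $y$ in a fixed ball about $0$ is
$\{y^m\ge\varphi(y')\}$ with $D\varphi=O(\eps)$. Solve the formula for the second
fundamental form of a graph for $D^2\varphi$, and differentiate repeatedly. This
gives smooth functions $F_j$ with
\begin{equation}\label{graph}
 D^j\varphi=F_j(D\varphi;\ \tilde g,\dots,D^{j-1}\tilde g;\
 l,\dots,\bar\nabla^{j-2}l),\qquad j\ge2 .
\end{equation}
So $\varphi$ is bounded in $C^r$. Choose a smooth function $\eta$ of integral $1$
supported in the unit ball of $\reals^{m-1}$, and set
\[
 \Phi(z):=\int\varphi(z'-z_mu)\eta(u)\,du,\qquad
 \Theta(z):=(z',z_m+\Phi(z)),\qquad G:=\Theta^*\tilde g .
\]
The map $\Theta$ is $C^1$-close to the identity, is bounded in $C^r$, and takes
$\partial H$ to the graph. This proves the first assertion.

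Now let $\bar\nabla^{r-1}l$ be bounded. Let $\Psi(z)$ be the right hand side of
\eqref{graph} for $j=r$, with $\tilde g$ and its derivatives evaluated at
$\Theta(z)$ and the other arguments at $z'$. Those other arguments are Lipschitz.
Therefore
\[
 \Psi(z',0)=D^r\varphi(z'),\qquad
 \abs{D\Psi}\le C(1+\abs{D^r\tilde g}\circ\Theta).
\]
In the situation of 2, the modulus passes from $D^{r-1}\tilde g$ to $\Psi$, then to
$D^r\varphi$ and $D^r\Phi$, and so to $D^{r-1}G$.

For 1, write each component of $D^r\Phi$ as
$z_m^{1-m}\int D^r\varphi(u)\cdot\eta_1((z'-u)/z_m)\,du$ with a fixed test
function $\eta_1$, and differentiate the kernel. Constants are annihilated. With
$Z:=\{\abs{u-z'}<z_m\}\times[0,z_m]$, the trace and Poincar\'e inequalities in
$W^{1,1}(Z)$ give
\[
 \abs{D^{r+1}\Phi(z)}\le Cz_m^{-m}\inf_c\int_{\abs{u-z'}<z_m}\abs{\Psi(u,0)-c}\,du
 \le Cz_m^{-m}\int_Z\abs{D\Psi}.
\]
This is at most a constant times the maximal function of $D\Psi$ at $z$. The
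maximal operator is bounded on $L^p$ uniformly for $p\ge2$. So 1 holds on a
smaller half ball.
\end{proof}

We now raise the level. Take a normalized chart of level $r$, $2\le r\le k+2$.
For a function $y$ put
\begin{equation}\label{defL}
 Ly:=\Sym\nabla^ry-D^ry=\sum_{j=1}^{r-1}A_jD^jy .
\end{equation}
Here $A_j$ is a polynomial without constant term in the Christoffel symbols and
their derivatives of order at most $r-1-j$.

By the Ricci identity, permuting the arguments of $\nabla^{r+1}y$ changes it by
contractions of $\nabla^iR$, $i\le r-2$, with $\nabla^jy$, $1\le j\le r-1$.
Moreover, $D$ and $\nabla$ differ by Christoffel symbols, and
$\curl Ly=\curl\Sym\nabla^ry$. By \eqref{normalized},
\begin{equation}\label{ricci}
 \abs{\curl Ly}+\abs{\nabla^{r+1}y-D\Sym\nabla^ry}
 \le C\eps\sum_{j=1}^r\abs{\nabla^jy}.
\end{equation}

Fix $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. For a
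tensor field $S$ on $\Omega_1$ put $\cE S:=\chi S$. In the boundary case, continue
this to $x_m<0$ as $\sum_{j\ge0}c_j\tau_j^*(\chi S)$, where
$\tau_j(x):=(x',-2^jx_m)$. The $c_j$ are Seeley's coefficients \cite{Seeley}:
$\sum_jc_j(-2^j)^i=1$, with absolute convergence, for all $i\ge0$. Then $\cE S$ is
supported in $B_1$, and $\cE$ is bounded on $W^{j,q}$ and $C^{1/2}$. Linear
pullbacks commute with $\Sym$ and $\curl$. Hence
\begin{equation}\label{extension}
 \norm{\curl\cE S}\le C(\norm{\curl S}+\norm S)
\end{equation}
in $C^{1/2}$ and, uniformly in $p\le\infty$, in $L^p$.

By \eqref{normalized}, $\norm{Ly}_{L^q}\le C\eps\norm y_{W^{r,q}}$. So a Neumann
series solves
\begin{equation}\label{fixed}
 y^a=x_a-\cG\cE Ly^a,\qquad a=1,\dots,m,
\end{equation}
with $y-x=O(\eps)$ in $W^{r,q}(\Omega_1)$. The solution is smooth, since
$\cG\cE L$ gains one derivative. On $\Omega_{1/2}$ we have
$\Sym\nabla^ry=D^ry+Ly=\cP\cE Ly$. Lemma \ref{potential}, \eqref{ricci} and
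\eqref{extension} give
\begin{equation}\label{gain}
 \norm{\nabla^{r+1}y}_{L^p(\Omega_{1/2})}\le
 Cp\Bigl(\norm y_{W^{r,p}(\Omega_1)}
 +\sum_{j=1}^r\norm{\nabla^jy}_{L^p(\Omega_1)}\Bigr).
\end{equation}
For $p=q$ the right hand side is bounded. By Sobolev's inequality,
$\nabla y,\dots,\nabla^ry$ are then bounded on $\Omega_{1/2}$, and Lemma
\ref{flatten} applies. It produces a chart of level $r+1$ whenever
$\bar\nabla^{r-1}l$ is bounded.

Starting from Lemma \ref{start}, under $(B_k)$ we reach level $k+2$. One more
application, with $r=k+2$, proves (a1). Under $(B_k^+)$ it gives level $k+3$.

Finally, repeat the construction with $r=k+2$ in a normalized chart of level
$k+3$. Now all $A_j$ are $O(\eps)$ in $C^{1/2}$, and the Neumann series converges
in $C^{r,1/2}$. So the right hand side of \eqref{gain} is at most $Cp$, and Lemma
\ref{flatten} gives $N_p(\cA)\le Cp$. Morrey's inequality, whose constant is
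uniform for $p\ge2m$, gives $\sigma_\cA(t)\le Cp\,t^{1-m/p}$. The choice
$p=2m+\log(1/t)$ completes the proof of (a2).

\medskip
\noindent\textbf{Step 3: Proof of Theorem \ref{main}(a3).}

Let $m=2$ and $d:=r+1$. We replace $\cG$ by a nonlinear potential.

\begin{proposition}\label{plane}
Let $r\ge1$ and let $S$ be a smooth field of symmetric $r$-tensors on $\reals^2$,
supported in $B_1$, with $\abs{\curl S}\le1$. There is a smooth function $v$ such
that $U:=S-D^rv$ satisfies $\abs U\le C$ and has modulus of continuity
$Ct\lambda(t)$. The constant depends only on $r$.
\end{proposition}

With $\cG$, each dyadic scale may add a constant to the Lipschitz norm. We will
treat about $\log j$ dyadic scales in the $j$-th step and still add only a
constant. To do so we make the new contribution to the derivative almost
orthogonal to the sum of the previous ones. The following lemma allows this. It
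is the only place where the dimension matters.

\begin{lemma}\label{block}
Let $T$ be a symmetric $d$-tensor on $\reals^2$ with $\abs T=1$, and let $h>0$. Let
$S$ be a field of symmetric $r$-tensors which is bounded with all its
derivatives. There is a smooth function $v$ with
\begin{gather*}
 \norm{D^iv}_\infty\le Ch^d\norm{D^{i+1}S}_\infty\quad(i\ge0),\\
 \abs{\langle T,DS-D^dv\rangle}\le C(\norm{\curl S}_\infty+h^{-1}\norm S_\infty),
\end{gather*}
where $C$ depends only on $r$.
\end{lemma}

\begin{proof}
A binary form is a product of complex linear forms. So
$T=\Sym(a_1\otimes\dots\otimes a_d)$ with $a_i\in\mathbb C^2$ of equal length. A
product of non-zero linear forms is non-zero, so compactness gives
$\abs{a_i}\le C$.

On $\mathbb C$ let $e(\zeta):=\chi(\zeta)/(2\pi\zeta)$. Then
$2\bar\partial e=\delta_0-\psi$ with $\psi\in C_c^\infty$. For $a\in\mathbb C^2$
define, integrating with respect to area,
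\begin{align*}
 E_af(x)&:=h\int e(\zeta)f(x-h\operatorname{Re}(\bar\zeta a)),\\
 \Pi_af(x)&:=\int\psi(\zeta)f(x-h\operatorname{Re}(\bar\zeta a)).
\end{align*}
These operators commute with each other and with derivatives. Let
$\partial_a:=a\cdot D$. Applied to $f(x-h\operatorname{Re}(\bar\zeta a))$, the
operator $h\partial_a$ equals $-2\bar\partial_\zeta$. Integrating by parts, we get,
with operator norms on $L^\infty$,
\[
 \partial_aE_a=1-\Pi_a,\quad\norm{E_a}\le Ch,\quad\norm{\Pi_a}\le C,\quad
 \norm{\partial_a\Pi_a}\le C/h .
\]
This holds uniformly in $a$, also for real $a$.

Put $f:=\langle T,DS\rangle$ and $F_i:=S(a_1,\dots,\widehat{a_i},\dots,a_d)$. Then
$f=\partial_{a_i}F_i+O(\abs{\curl S})$ for each $i$. Hence
$\abs{\Pi_{a_i}f}\le C(\norm{\curl S}_\infty+h^{-1}\norm S_\infty)$. The function
$v:=\operatorname{Re}E_{a_1}\cdots E_{a_d}f$ satisfies the first estimate. The
second follows from
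\[
 f-\langle T,D^dv\rangle=\operatorname{Re}\Bigl(f-\prod_i(1-\Pi_{a_i})f\Bigr)
 =\operatorname{Re}\sum_i\prod_{j<i}(1-\Pi_{a_j})\,\Pi_{a_i}f .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
Set $b_j:=j^{1/3}$ and $\nu_j:=(j!)^{1/(3d+3)}$, so that
$(\nu_j/\nu_{j-1})^{d+1}=b_j$. Let $S_1:=\phi_1*\cP S$ and
$S_j:=(\phi_{\nu_j}-\phi_{\nu_{j-1}})*\cP S$ for $j\ge2$. By Lemma \ref{potential}
and Bernstein's inequality, $\norm{S_1}_{C^2}\le C$ and
\[
 \abs{D^iS_j}\le C_i\,\nu_j^i/\nu_{j-1},\qquad\abs{\curl S_j}\le C\qquad(j\ge2).
\]
We construct $U_1:=S_1$ and $U_j=S_j-D^rv_j$ inductively, and write
\[
 Y_j:=\Sym D(U_1+\dots+U_j),\qquad M_j:=\norm{Y_j}_\infty .
\]

Let $j\ge2$. Choose a non-negative partition of unity $\chi_\alpha$ with bounded
overlap, supported in discs of radius $b_j/\nu_j$ with centers $x_\alpha$, and with
$\abs{D^i\chi_\alpha}\le C_i(\nu_j/b_j)^i$. Write
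$Y_{j-1}(x_\alpha)=\abs{Y_{j-1}(x_\alpha)}\,T_\alpha$ with $T_\alpha$ symmetric of
norm $1$. Lemma \ref{block}, applied to $T_\alpha$, $S_j$ and $h=1/\nu_{j-1}$, gives
functions $u_\alpha$ with
\begin{equation}\label{ualpha}
 \abs{D^iu_\alpha}\le C_i\,b_j\nu_j^{i-d},\qquad
 \abs{\langle T_\alpha,DS_j-D^du_\alpha\rangle}\le C .
\end{equation}
Put $v_j:=\sum_\alpha\chi_\alpha u_\alpha$. The product rule gives
\begin{gather}
 \abs{D^iU_j}\le Cb_j\nu_j^{i-1}\quad(i=0,1,2),\label{Uj}\\
 DU_j=\sum_\alpha\chi_\alpha(DS_j-D^du_\alpha)+O(1).\label{DUj}
\end{gather}
The constants do not depend on the earlier steps, which enter only through the
unit tensors $T_\alpha$.

By \eqref{Uj}, $\abs{DY_{j-1}}\le C\sum_{i<j}b_i\nu_i\le Cb_j\nu_j$. So
$\abs{Y_{j-1}-Y_{j-1}(x_\alpha)}\le Cb_j^2$ on the support of $\chi_\alpha$. Also
$\abs{DS_j-D^du_\alpha}\le Cb_j$. From \eqref{ualpha} and \eqref{DUj} we obtain
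\[
 \abs{\langle Y_{j-1},DU_j\rangle}\le C(M_{j-1}+b_j^3).
\]
Since $Y_j=Y_{j-1}+\Sym DU_j$ and $b_j^3=j$, this yields
\[
 M_j^2\le M_{j-1}^2+C(M_{j-1}+j).
\]
By induction $M_j\le j\max(C,M_1,1)$. The curl of $U_1+\dots+U_j$ is
$\phi_{\nu_j}*\curl S$, which is bounded. So $U_1+\dots+U_j$ has Lipschitz constant
at most $Cj$.

As $S$ is smooth, there is $j_0$ with
$\norm{\cP S-\phi_{\nu_{j_0}}*\cP S}_{C^1}\le1$. Set
$v:=\cG S+v_2+\dots+v_{j_0}$. Then $U$ is the sum of this remainder and of
$U_1,\dots,U_{j_0}$. By \eqref{Uj} it is bounded, and for $\abs{x-x'}\le t$ and
every $j\ge1$
\[
 \abs{U(x)-U(x')}\le Cjt+C\sum_{i>j}b_i/\nu_i\le Cj\,(t+1/\nu_j).
\]
Take the least $j$ with $\nu_j\ge1/t$. Then $(j-1)!<t^{-3d-3}$, and Stirling's
formula gives $j\le C\lambda(t)$.
\end{proof}

To prove (a3), take $r=k+2$ and a normalized chart of level $k+3$. The fields
$S^b:=\cE Lx_b$, $b=1,2$, are $O(\eps)$ in $C^{1/2}$. By \eqref{ricci} and
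\eqref{extension}, $\abs{\curl S^b}\le C\eps$. Proposition \ref{plane} gives
$S^b=D^rv^b+U^b$, where $U^b$ is $O(\eps)$ and has modulus $C\eps t\lambda(t)$. In
particular $D^rv^b=O(\eps)$ in $C^{1/2}$.

Solve \eqref{fixed} in $C^{r,1/2}$ with $L$ replaced by
\[
 L'y:=\sum_b\partial_by\;D^rv^b .
\]
Again $y$ is smooth and $y-x=O(\eps)$. Since $\curl D^rv^b=0$, the field
$\curl L'y$ is bilinear in $D^2y$ and $D^rv^b$, hence bounded in $C^{1/2}$. By
\eqref{extension} and Lemma \ref{potential}, $\cP\cE L'y$ has a controlled Lipschitz
constant. On $\Omega_{1/2}$ we have $A_1Dy=\sum_b\partial_by\,S^b$, and so
\eqref{defL} gives
\[
 \Sym\nabla^ry=\cP\cE L'y+\sum_b\partial_by\;U^b+\sum_{j=2}^{r-1}A_jD^jy .
\]
The last sum contains at most $r-2$ derivatives of $g$ and is Lipschitz. So is
$\nabla^ry-\Sym\nabla^ry$, which consists of contractions of $\nabla^iR$, $i\le k-1$,
with $\nabla^jy$, $j\le r-2$. Therefore $\nabla^ry$ has modulus $Ct\lambda(t)$, and
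Lemma \ref{flatten} proves (a3).

\medskip
\noindent\textbf{Step 4: Proof of Theorem \ref{main}(b).}

Let $J$ be the rotation of $\reals^2$ by $\pi/2$. The connection forms of the
oriented orthonormal frames of $e^{2w}(dx_1^2+dx_2^2)$ are locally of the form
$JDw+D\vartheta$. We construct $w$ for which none of them is regular.

\begin{lemma}\label{example}
There are functions $w_n\in C_c^\infty(B_1)$ on $\reals^2$, $n\ge2$, with
\[
 \norm{w_n}_{C^{k+1}}+\norm{\Delta w_n}_{C^k}\le C(k)
\]
and the following property. For $0<\rho<1/4$ there are $c>0$ and $n_0$ such that, for
$n\ge n_0$, every field $\omega=JDw_n+D\vartheta$ with
$\vartheta\in C^{k+1}(B_{2\rho})$ satisfies
\begin{gather}
 \norm{D^{k+1}\omega}_{L^n(B_\rho)}\ge cn,\label{lowerp}\\
 \sup_{\substack{x,x'\in B_{2\rho}\\ \abs{x-x'}\le t}}
 \abs{D^k\omega(x)-D^k\omega(x')}\ge cnt
 \qquad\text{for }0<t\le n^{-2n}.\label{lowert}
\end{gather}
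\end{lemma}

\begin{proof}
Put $s:=k+2$, $\Lambda:=n^2$ and
\[
 \xi_j:=(\cos(\pi j/s),\sin(\pi j/s)),\qquad u_j(x):=\Lambda^j\,\xi_j\cdot x .
\]
Choose smooth $1$-periodic functions $\beta,\eta,\gamma$ such that, on
$[-\frac12,\frac12]$:
\begin{itemize}
\item the derivative $\beta^{(s)}$ equals $1$ on $[-\frac14,\frac14]$;
\item $0\le\eta\le1$, $\eta=1$ on $[-\frac18,\frac18]$, and $\eta$ is supported in
$[-\frac14,\frac14]$;
\item $\gamma\ge0$ has mean $1$ and is supported in $[-\frac18,\frac18]$.
\end{itemize}
With the cutoff function $\chi$ from Step 2, define
\[
 \eta_j:=\chi\prod_{1\le i<j}\eta(u_i),\qquad
 w=w_n:=\sum_{j=1}^n(-1)^j\Lambda^{-sj}\beta(u_j)\,\eta_j .
\]

\emph{Upper bounds.} All factors of $\eta_j$ are bounded by $1$, so
$\abs{D^i\eta_j}\le C_i\Lambda^{i(j-1)}$. Hence $\norm w_{C^{s-1}}\le C$,
$\abs{D^sw}\le Cn$, $\abs{D^{s+1}w}\le C\Lambda^n$, and
\begin{equation}\label{Dsw}
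 D^sw=\sum_{j=1}^n(-1)^j\beta^{(s)}(u_j)\,\eta_j\,\xi_j^{\otimes s}+O(1/n).
\end{equation}
Taking a trace gives the same formula for $D^k\Delta w$, with $\xi_j^{\otimes k}$ in
place of $\xi_j^{\otimes s}$. At a fixed point, $\eta_j$ is non-increasing in $j$,
and $\beta^{(s)}(u_j)=1$ if $\eta_{j+1}\ne0$. So $\beta^{(s)}(u_j)\eta_j=\eta_j$ for
all but at most one $j$.

The components of $(-1)^j\xi_j^{\otimes k}$ are linear combinations of the geometric
sequences $(-e^{i\pi a/s})^j$ with $\abs a\le k$. Their ratios differ from $1$, so
their partial sums are bounded. Summation by parts gives $\abs{D^k\Delta w}\le C$.

\emph{Test functions.} From now on constants may depend on $\rho$. Fix
$0\le\mu_0\in C_c^\infty(B_\rho)$ with integral $1$, and form the products
$\mu_j:=\mu_{j-1}\gamma(u_j)$, $1\le j\le n$. A periodic primitive of $\gamma-1$
gives functions $\psi_j$ with
\[
 D\psi_j=(\gamma(u_j)-1)\xi_j,\qquad\abs{\psi_j}\le C\Lambda^{-j}.
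\]
Let $I_j:=\int\mu_j$ and $I_j':=\Lambda^{-j}\norm{D\mu_j}_{L^1}$. Integration by
parts and the product rule show
\[
 \abs{I_j-I_{j-1}}\le CI'_{j-1}/\Lambda,\qquad I'_j\le CI'_{j-1}/\Lambda+CI_{j-1}.
\]
For large $n$, induction gives $\frac12\le I_j\le2$ and $I_j'\le C$ for $j\le n$.
Also $\mu_j+\Lambda^{-j}\abs{D\mu_j}\le C^n$. Let $n':=n/(n-1)$. From
$\norm f_{L^{n'}}\le\norm f_{L^1}^{1-1/n}\norm f_\infty^{1/n}$ we get
\begin{equation}\label{mu}
 \norm{\mu_j}_{L^{n'}}\le C,\qquad\norm{D\mu_j}_{L^{n'}}\le C\Lambda^j .
\end{equation}

\emph{Proof of \eqref{lowerp}.} Denote its left hand side by $X$ and assume
$X<\infty$. Then $\norm{D^s\vartheta}_{L^n(B_\rho)}\le X+Cn$. Let $P$ be the
polynomial $\operatorname{Im}z^s$ on $\reals^2=\mathbb C$, viewed also as a symmetric
$s$-tensor. It satisfies
\[
 P(\xi_j)=0,\qquad\langle P,\xi_j^{\otimes(s-1)}\otimes J\xi_j\rangle=(-1)^j .
\]
We integrate the identity
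\begin{equation}\label{identity}
 \langle P,D^{s-1}JDw\rangle=\langle P,D^{s-1}\omega\rangle-P(D)\vartheta
\end{equation}
against $\mu_n-\mu_0$.

On the support of $\mu_n$ we have $\beta^{(s)}(u_j)=\eta_j=1$ for all $j$. By
\eqref{Dsw}, the left hand side of \eqref{identity} equals $n+O(1/n)$ there. Its
integral against $\mu_0$ is $O(1)$, by one integration by parts. So the left hand
side contributes at least $n/2-C$. By \eqref{mu}, the term with $\omega$ contributes
at most $CX$.

Since $P(\xi_j)=0$, the linear form $\xi\mapsto J\xi_j\cdot\xi$ divides $P$. Thus
$P(D)\vartheta=J\xi_j\cdot DF_j$, where $F_j$ is a linear combination of derivatives
of $\vartheta$ of order $s-1$ with bounded constant coefficients. The field $JDF_j$
is divergence free. Therefore
\[
 \int(\mu_j-\mu_{j-1})P(D)\vartheta=\int\mu_{j-1}\,JD\psi_j\cdot DF_j
 =\int\psi_j\,D\mu_{j-1}\cdot JDF_j .
\]
By \eqref{mu}, the absolute value is at most $C(X+n)/\Lambda$. Summing over $j$, we
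arrive at
\[
 n/2-C\le CX+C(X+n)/n .
\]
This proves \eqref{lowerp}.

\emph{Proof of \eqref{lowert}.} Denote its left hand side by $\tau$, and let a
subscript $t$ denote mollification at scale $t$. The field
\[
 \omega':=JDw+D\vartheta_t=\omega_t+JD(w-w_t)
\]
satisfies $\abs{D^{k+1}\omega'}\le C\tau/t+Ct\Lambda^n\le C\tau/t+C$ on $B_\rho$. The
proof of \eqref{lowerp} uses only $B_\rho$, so it applies to $\omega'$. This gives
\eqref{lowert}, with a smaller $c$.
\end{proof}

On $\reals^m$ consider the metric
\begin{equation}\label{metric}
 g=e^{2W(x_1,x_2)}(dx_1^2+dx_2^2)+dx_3^2+\dots+dx_m^2
\end{equation}
with $W:=\sum_{n\ge2}w_n(x_1-3n,x_2)$. The first factor has Gauss curvature
$-e^{-2W}\Delta W$. So $\nabla^iR$ is bounded for $i\le k$. The metric is uniformly
equivalent to the Euclidean one. A complete metric with bounded curvature and with a
positive lower bound for the volume of unit balls has positive injectivity radius
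\cite{CGT}. Let $M$ be $\reals^m$ or the half space $\{x_2\ge-2\}$, whose boundary has
a Euclidean collar. Then (N), (IC), (I) and $(B_k^+)$ hold.

Let $\cA$ be a $k$-uniform atlas of $M$. Constants may now depend on $\cA$, but not
on $n$. Let $y$ be the coordinates which $\cA$ assigns to $o_n:=3ne_1$, with metric
$\tilde g$ and Christoffel symbols $\tilde\Gamma$. They are defined on a Euclidean ball
of fixed radius about $o_n$. There $Dy$ and its inverse are bounded, and $Dy$ is
bounded in $C^{k+1}$ by Proposition \ref{change} below. So there is a fixed $\rho$,
and for each $n$ an index $a$, such that $\abs{\partial_1y^a}\ge c$ on
$o_n+(B^2_{2\rho}\times B^{m-2}_\rho)$.

On each two-dimensional slice of this set put $V:=(\partial_1y^a,\partial_2y^a)$,
$\vartheta:=\arg V$ and $\omega:=JDW+D\vartheta$. On the slice, the Christoffel
symbols of \eqref{metric} are
$\Gamma_{ij}^b=\delta_{ib}\partial_jW+\delta_{jb}\partial_iW-\delta_{ij}\partial_bW$.
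Computing the Hessian of $y^a$ first in the coordinates $x$ and then in the
coordinates $y$ gives, with the Euclidean norm of $V$,
\begin{equation}\label{omega}
 \omega_i=\frac{\nabla^2y^a(\partial_i,JV)}{\abs V^2}
 =-\frac1{\abs V^2}\sum_{b,e,j}\tilde\Gamma^a_{be}(y)\,
 \partial_iy^b\,\partial_jy^e\,(JV)_j ,\qquad i=1,2 .
\end{equation}

Thus $D^k\omega$ is a smooth function of $D^{k+1}\tilde g\circ y$ and of uniformly
Lipschitz functions, with all arguments in a fixed compact set. In particular
\[
 \abs{D^{k+1}\omega}\le C(1+\abs{D^{k+2}\tilde g}\circ y)
\]
if $N_n(\cA)<\infty$. We apply \eqref{lowerp} on almost every slice and use Fubini's
theorem. This gives $cn\le C(1+N_n(\cA))$ for large $n$. H\"older's inequality extends
the bound to non-integer $p$.

The chart domains are convex, so $\sigma_\cA$ is subadditive. Hence $D^k\omega$ has
modulus of continuity $C(t+\sigma_\cA(t))$. Given a small $t$, take the largest $n$
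with $n^{2n}\le1/t$. Then $n\ge c\lambda(t)$, and \eqref{lowert} gives
$cnt\le C(t+\sigma_\cA(t))$. This proves (b) and completes the proof of Theorem
\ref{main}.

\section{Further properties and consequences}

\noindent\textbf{Changes of coordinates}

The following standard fact was used in Step 4.

\begin{proposition}\label{change}
Let $y$ be a $C^2$-isometry between coordinate domains with metrics $g$ and
$\tilde g$. Assume that both metrics lie between $Q^{-1}$ and $Q$ and that their
derivatives of order $1,\dots,k+1$ are continuous and bounded by $Q$. Then $y$ is
$C^{k+2}$ and $\abs{D^jy}\le C(m,k,Q)$ for $1\le j\le k+2$. This applies in particular
to the changes of coordinates in a $k$-uniform atlas.
\end{proposition}

\begin{proof}
The isometry property bounds $Dy$. For the higher derivatives, differentiate the
transformation law
\[
 \partial_i\partial_jy^a=\sum_b\Gamma^b_{ij}\,\partial_by^a
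 -\sum_{b,e}\tilde\Gamma^a_{be}(y)\,\partial_iy^b\,\partial_jy^e
\]
up to $k$ times.
\end{proof}

\medskip
\noindent\textbf{Two-sided curvature bounds}

\begin{corollary}
For each $m\ge2$ the torus $\mathbb T^m$ carries a Riemannian metric with two-sided
bounded curvature in the sense of Alexandrov, such that no non-empty open subset has
coordinates in which the distance is given by a $C^{1,1}$ metric tensor.
\end{corollary}

\begin{proof}
Let $\mathcal B$ be the Banach space of all $W\in C^{1,1/2}(\mathbb T^2)$ with
$\Delta W\in C^0$. Take a small disc $B$ with rational center and radius, and
$N\in\mathbb N$. Let $\mathcal F(B,N)$ consist of those $W\in\mathcal B$ for which
$\partial_1\omega_2-\partial_2\omega_1=\Delta W$ has a solution on $B$ with
$\norm\omega_{C^{0,1}}\le N$. This set is convex and symmetric, and it is closed by the
Arzel\`a--Ascoli theorem.

If it had an interior point, it would contain a neighborhood of $0$. The functions $w_n$
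of Lemma \ref{example} for $k=0$, transplanted to $B$, are bounded in $\mathcal B$ by
elliptic regularity. We would get uniformly Lipschitz fields $JDw_n+D\vartheta_n$,
contradicting \eqref{lowerp}. By Baire's theorem, some $W$ lies in none of the sets
$\mathcal F(B,N)$.

Define $g$ on $\mathbb T^m$ by \eqref{metric} with this $W$. Mollifying $W$ gives smooth
metrics converging uniformly to $g$, with uniformly bounded sectional curvature. Their
injectivity radii are bounded below by \cite{CGT}. So $g$ has two-sided bounded
curvature; compare \cite[Section 1.2]{KL}.

Suppose that the distance is given by a $C^{1,1}$ metric in some local coordinates $y$.
A distance preserving homeomorphism between $C^{1,1/2}$ metrics is a
$C^2$-diffeomorphism \cite{CH,TaylorIso}. So \eqref{omega} holds on a small disc $B$ in a
slice, and it shows that $JDW+D\vartheta$ is Lipschitz there. Then
$W\in\mathcal F(B,N)$ for some $N$, a contradiction.
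\end{proof}

\medskip
\noindent\textbf{The divergence equation in the plane}

We also obtain a sharp quantitative form of the theorem of Preiss and McMullen.

\begin{corollary}
If $\abs f\le1$ on $B_{1/2}\subset\reals^2$, then $\Div X=f$ has a solution with modulus
of continuity $Ct\lambda(t)$. For each small $t$ there is a smooth $f$ with
$\abs f\le1$ such that the modulus of continuity of every continuous solution is at least
$ct\lambda(t)$ at $t$. The constants $c,C>0$ are absolute.
\end{corollary}

\begin{proof}
For smooth $f$ supported in $B_1$, apply Proposition \ref{plane} with $r=1$ to
$S:=\chi JD\Delta^{-1}f$, whose curl is bounded, and put $X:=-JU$. The general case
follows by extension by zero, mollification and the Arzel\`a--Ascoli theorem.

For the lower bound let $k=0$ and choose $n$ as at the end of Step 4. If
$\Div X=\Delta w_n$, then $JX=JDw_n+D\vartheta$ for some $\vartheta$, and \eqref{lowert}
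applies. Dividing by the uniform bound for $\Delta w_n$ finishes the proof.
\end{proof}

\end{document}
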